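\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof:}\quad}{\hfill$\Box$\par\medskip}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Utilitarian Batching on Parallel Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the serial batching problem on identical parallel machines. Jobs
are grouped into batches, every batch needs the same setup time, and a job is
delivered only when its whole batch is done. The aim is to minimize the sum of
the delivery times. In 1996, Cheng, Chen, Kovalyov and Lin solved this problem
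for $n$ jobs and $m$ machines in time $O(mn^{m+1})$. To our knowledge, its
complexity when $m$ is part of the input has been open since then. We prove
that it is strongly NP-hard. Hardness holds even when all job lengths agree up
to a factor $1+1/n^2$, although the case of equal lengths is easy. We also give
a polynomial-time approximation scheme. Unless $\mathrm{P}=\mathrm{NP}$, no
such scheme can be fully polynomial.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the batching problem studied by Cheng, Chen,
Kovalyov and Lin~\cite{cckl}, written $P\,|\,\mbox{s-batch}\,|\sum C_j$ in the
three-field notation. A number of identical machines must process a set of
jobs. Each machine works through its jobs in batches, pays a fixed setup time
for each batch, and releases the jobs of a batch together. One may think of
parts that leave a machine on a common pallet, or of requests that are answered
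in a single message. Large batches save setups, but they keep finished jobs
waiting. We measure a schedule by the utilitarian cost, which is the sum of the
completion times of all jobs.

The problem is solvable in polynomial time on one machine~\cite{cyms}, on any
fixed number of machines~\cite{cckl}, and on any number of machines if the jobs
are identical~\cite{cckl} or there is no setup time~\cite{bcs}. We show that
the general problem is strongly NP-hard, and that it can be approximated
arbitrarily well.

Our starting point is the analysis of utilitarian resource assignment by
Berenbrink, Goldberg, Goldberg and Martin~\cite{bggm}. In their model all tasks
on a resource finish together. The weight of a task therefore enters the social
cost with a coefficient that depends only on \emph{how many} tasks are placed
where. Once these numbers are fixed, an exchange argument puts the tasks in
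sorted order~\cite[Lemma~5.1]{bggm}. For identical tasks, the best numbers are
determined by marginal costs~\cite[Lemma~4.1]{bggm}.

We apply both principles with batches in the place of resources, and combine
them to prove hardness. For identical jobs and a suitable setup time, the
marginal costs are tied, so there are exponentially many optimal choices of
batch sizes. If the lengths are perturbed slightly, the sorted order decides
between these choices. Adding one job to a batch then shifts the contents of
batches on other machines. We use these shifts to encode the edges of a graph.

\subsection{The model}\label{sec:model}

An instance consists of $m$ identical machines, an integer setup time $s\geq0$,
and $n$ jobs, listed individually, with positive integer lengths
$p_1\geq\cdots\geq p_n$. A \emph{schedule} partitions the jobs into nonempty
\emph{batches} and gives each machine a sequence of batches, possibly empty.
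Let $p(B)$ be the total length of the jobs in batch $B$. The batch occupies its
machine for time $s+p(B)$, and all its jobs complete at the end of this period.
Machines start at time $0$ and are never idle between batches. The \emph{cost}
$C(A)$ of a schedule $A$ is the sum of the $n$ completion times, and $\OPT$ is
the least cost of any schedule.

The \emph{multiplier} $t(B)$ of a batch $B$ is the number of jobs that lie in
$B$ or in a later batch on the same machine. These are exactly the jobs that
wait for $B$, so
\begin{equation}\label{eq:cost}
C(A)=\sum_{B} t(B)\,\bigl(s+p(B)\bigr).
\end{equation}
The \emph{shape} of a schedule records the sequence of batch sizes on each
machine. The multipliers depend only on the shape.

\subsection{Results}

\subsubsection*{Section~\ref{sec:near}: Jobs with Nearly Identical Lengths}

For a family of instances with nearly equal lengths, we show that an optimal
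schedule is described by a $0/1$ matrix with one column for each machine
(Lemma~\ref{lem:reduce}). The entries say which batches receive one extra job.

\subsubsection*{Section~\ref{sec:hard}: Hardness for an Arbitrary Number of
Machines}

\begin{enumerate}\itemsep0ex
\item (Theorem~\ref{thm:hard}) Deciding whether $\OPT$ is at most a given
bound is strongly NP-complete, even for instances satisfying
$$\frac{p_1}{p_n}\leq 1+\frac1{n^2}.$$
\item (Corollary~\ref{cor:hard}) There is no fully polynomial-time
approximation scheme unless $\mathrm{P}=\mathrm{NP}$. Under the Exponential
Time Hypothesis, there is no exact algorithm whose running time is $2^{o(m)}$
times a polynomial in the input size.
\end{enumerate}

\subsubsection*{Section~\ref{sec:dp}: Approximating Optima with Dynamic
Programming}

For every $0<\eps\leq 1/4$, a schedule of cost at most $(1+6\eps)\OPT$ can be
found with $n^{O(\eps^{-1}\log(1/\eps))}$ arithmetic operations
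(Theorem~\ref{thm:ptas}). The exponent does not depend on $m$.

\subsection{Alternative models and related work}\label{sec:alt}

Earlier work falls into two groups, according to whether it uses our model of a
batch and our objective, or changes one of them. Potts and Kovalyov~\cite{pk}
survey both.

In the first group, Coffman, Yannakakis, Magazine and Santos~\cite{cyms} solve
the single-machine problem in time $O(n\log n)$. Identical jobs on one machine
were treated by Dobson, Karmarkar and Rummel~\cite{dkr} and by Naddef and
Santos~\cite{ns}. The optimal batch sizes in that case are close to an
arithmetic progression, and our Lemma~\ref{lem:unit} is a version of this fact
that keeps track of all ties. The work closest to ours is~\cite{cckl}. It gives
an $O(mn^{m+1})$ dynamic program for $m$ machines, and reduces the case of
identical jobs to a single machine. We know of no later polynomial algorithm,
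hardness proof or approximation scheme for arbitrary $m$. The ordering property
in Lemma~\ref{lem:order} is not new. Matching long jobs to small positional
coefficients is classical~\cite{bcs}, and sorted job orders also underlie the
algorithms of~\cite{cyms,cckl}.

In the second group, Albers and Brucker~\cite{ab} show that the
\emph{weighted} sum of completion times is NP-hard to minimize on one machine.
Their proof needs the weights, since the unweighted problem on one machine is
polynomial. Single-machine batching with due dates is studied
in~\cite{hmo,sxcsb}. Brucker et al.~\cite{bghkptv} consider machines on which a
batch lasts as long as its longest job, which leads to a different problem.

Finally, the model of~\cite{bggm} corresponds to allowing one batch per machine
and no setup time, on machines that may have different speeds. For identical
speeds, that problem has an $O(n^2m)$ algorithm~\cite[Theorem~5.2]{bggm}. Our
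reduction uses a growing number of batches on every machine. The scheme in
Section~\ref{sec:dp} combines geometric rounding with dynamic programming, as
do the schemes in~\cite[Section~5]{bggm} and in Afrati et al.~\cite{afrati}.
The quantities that we round are the multipliers.

\section{Jobs with Nearly Identical Lengths}\label{sec:near}

The goal of this section is Lemma~\ref{lem:reduce}, which replaces the
scheduling problem by an optimization over integer arrays. We begin with the
exchange argument. To \emph{fill} a list of batches of given sizes means to put
the jobs $1,2,\ldots,n$ into them in this order, completing each batch before
starting the next.

\begin{lemma}\label{lem:order}
Fix a shape, and list its batches in any order of non-decreasing multiplier.
Filling this list gives a cheapest schedule of that shape.
\end{lemma}

\begin{proof}
Suppose that job $i$ lies in $B$, job $j$ lies in a batch $B'$ that comes later
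in the list, and $i>j$. By~(\ref{eq:cost}), exchanging the two jobs changes the
cost by $(p_j-p_i)(t(B)-t(B'))\leq0$. Finitely many such exchanges turn any
schedule of the given shape into the filled one.
\end{proof}

For the rest of the section, fix positive integers $m,R,e,h$ with $e\leq R<h$,
and put
$$n=m(hR^2+e),\qquad b_r=(2r-1)h\quad(1\leq r\leq R).$$
Note that $b_1+\cdots+b_r=hr^2$.

\begin{definition}\label{def:table}
A \emph{table} is an integer array $y=(y_{r,c})$, with rows $0\leq r\leq R$ and
columns $1\leq c\leq m$, such that $y_{0,c}=0$, $y_{R,c}=e$ and
$$x_{r,c}:=y_{r,c}-y_{r-1,c}\in\{0,1\}\qquad(1\leq r\leq R).$$
In the \emph{shape of $y$}, machine $c$ has $R$ batches. The $r$th batch
\emph{from the end} is called $B_{r,c}$ and has $b_r+x_{r,c}$ jobs. Its
multiplier is therefore
$$t_{r,c}=hr^2+y_{r,c}.$$
\end{definition}

\begin{lemma}\label{lem:unit}
If all $n$ jobs have length $1$ and the setup time is $2h$, then a schedule is
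optimal if and only if it has the shape of a table.
\end{lemma}

\begin{proof}
Let $n_{c,1},n_{c,2},\ldots$ be the batch sizes on machine $c$ in order of
time, followed by zeros, and let $N_c$ be their sum. The cost is
$$\sum_c\sum_{i\geq1} n_{c,i}\,(2hi+n_{c,1}+\cdots+n_{c,i})
=\frac12\sum_c N_c^2+\sum_c\sum_{i\geq1}\Bigl(\frac12 n_{c,i}^2+2hi\,n_{c,i}\Bigr).$$
Subtracting the constant $((2R+1)h+\frac12)n$ leaves
$\frac12\sum_cN_c^2+\sum_{c,i}g_i(n_{c,i})$, where
$$g_i(\nu)=\frac12\nu^2-\Bigl((2(R-i)+1)h+\frac12\Bigr)\nu .$$
For $i\leq R$, the integers minimizing $g_i$ are $b_{R+1-i}$ and $b_{R+1-i}+1$.
For $i>R$, the only non-negative integer minimizing $g_i$ is $0$. The sum
$\sum_cN_c^2$ is least exactly when every $N_c$ equals $hR^2+e$. The shapes
that meet all these conditions are the shapes of tables, and tables exist
because $e\leq R$.
\end{proof}

Let $C_0$ be the optimal cost in Lemma~\ref{lem:unit}. We now perturb the
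lengths by integers $\pi_1\geq\cdots\geq\pi_n\geq0$, which we call
\emph{excesses}. Given a table $y$, fill its batches row by row, in the order
$$B_{1,1},\ldots,B_{1,m},\ B_{2,1},\ldots,B_{2,m},\ \ldots,\ B_{R,m}.$$
Let $T_j(y)$ be the multiplier of the batch that receives job $j$, and define
$$f(y)=\sum_{j=1}^n\pi_j\,T_j(y).$$

\begin{lemma}\label{lem:reduce}
Let $Z=n^2\pi_1+1$. The instance with lengths $p_j=Z+\pi_j$ and setup time
$s=2hZ$ satisfies
$$\OPT=ZC_0+\min_y f(y),$$
where the minimum is over all tables.
\end{lemma}

\begin{proof}
By~(\ref{eq:cost}), the cost of a schedule is $Z$ times its cost in the
instance of Lemma~\ref{lem:unit}, plus the sum of the excesses weighted by
their multipliers. The first cost is an integer, and the weighted sum lies in
$[0,Z-1]$. Hence every optimal schedule has the shape of a table. Also, filling
any table $y$ row by row gives a schedule of cost $ZC_0+f(y)$.

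It remains to show that this bound is attained. Let $y$ be a table whose shape
is that of an optimal schedule, and obtain $y'$ by sorting each row of $y$ into
non-decreasing order. If $y_{r-1,c}<y_{r-1,c'}$, then
$y_{r,c}\leq y_{r-1,c}+1\leq y_{r,c'}$. So sorting the $m$ pairs
$(y_{r-1,c},y_{r,c})$ lexicographically sorts both coordinates, and the result
is the list of pairs $(y'_{r-1,c},y'_{r,c})$. Thus $y'$ is a table, and its
batches have the same sizes and multipliers as those of $y$, up to a
permutation. The row-by-row order of $y'$ has non-decreasing multipliers,
because $e<h$. Lemma~\ref{lem:order} now gives $ZC_0+f(y')\leq\OPT$.
\end{proof}

\section{Hardness for an Arbitrary Number of Machines}\label{sec:hard}

In this section we reduce {\sc Independent Set} to the minimization of $f$.
Section~\ref{sec:construct} defines the excesses, and
Section~\ref{sec:compare} finds the best table.

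The excesses act on three scales. Large drops between $R$ classes of jobs
determine the row sums of the table. The total excess in each batch then
restricts the table to one binary choice for each vertex. Finally, the excesses
of the jobs at the boundaries between batches create an interaction for each
edge.

\paragraph{Notation:} Let $G$ be a graph with vertices $1,\ldots,k$, where
$k\geq2$, edge set $E$ and independence number $\alpha(G)$. We take
$$m=2k,\qquad R=5k,\qquad e=m+1,\qquad h=R^{12},\qquad U=8R^{16},\qquad H=4mU.$$
Then $R\geq10$, $n\leq R^{15}$ and $h\leq b_r\leq2R^{13}$. We have not tried to
optimize the exponents. The symbol ``$\const$'' denotes a quantity that is the
same for all tables under consideration. For a table $y$ we write
$$\xi_{r,c}=x_{r,1}+\cdots+x_{r,c},\qquad \xi_{r,0}=0 .$$

\subsection{The Construction}\label{sec:construct}

Vertex $v$ owns the two columns
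$$a_v=k+1-v\qquad\mbox{and}\qquad a'_v=k+v .$$
These pairs are nested: the columns strictly between $a_v$ and $a'_v$ are those
owned by the vertices $u<v$. Row $m+v$ is the \emph{choice row} of $v$. All
other rows are \emph{fixed rows}, and for them we put
$$\bar y_{r,c}=\begin{cases}
\min\{r,c\} & \mbox{if } 0\leq r\leq m,\\
\min\{c+r-m-k,\ m+1\} & \mbox{if } m+k<r\leq R.
\end{cases}$$

\begin{definition}\label{def:canon}
For $z\in\{0,1\}^k$, the \emph{canonical table} $y^z$ agrees with $\bar y$ in
the fixed rows, and its choice rows are given by
$$x_{m+v,a_v}=z_v,\qquad x_{m+v,a'_v}=1-z_v,\qquad
x_{m+v,c}=0\ \mbox{ for all other }c .$$
All canonical tables have the same row sums, which we denote by
$Y_0,\ldots,Y_R$. Any table with these row sums is called \emph{balanced}.
\end{definition}

To see that $y^z$ is a table, note that its entry in column $c$ is $c$ in row
$m$, is $c$ or $c+1$ in each choice row, and is $c+1$ in row $m+k+1$. In row
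$R=2m+k$ it is $m+1$.

\paragraph{Classes.} Divide the list of jobs into $R$ consecutive
\emph{classes}, where class $r$ has $mb_r+Y_r-Y_{r-1}$ jobs. In a balanced
table, row $r$ receives exactly the jobs of class $r$. Let $q_R=1$. For
$r=R-1,\ldots,1$, let $q_r$ be the least integer such that
\begin{equation}\label{eq:q}
(2r-1)q_r>(2r+1)q_{r+1},
\end{equation}
and put $\Delta_r=q_r-q_{r+1}$.

\begin{observation}\label{obs:q}
We have $q_1\leq R^2$, $\Delta_r\geq1$ for $1\leq r<R$, and
$\sum_r\Delta_r\leq R^2$.
\end{observation}

\begin{proof}
Inequality~(\ref{eq:q}) gives $q_r>q_{r+1}$. By minimality,
$(2r-1)q_r\leq(2r+1)q_{r+1}+(2r-1)$. Summing over $r$ gives
$q_1\leq1+3+\cdots+(2R-1)=R^2$.
\end{proof}

A job $j$ of class $r$ will have excess $Hq_r+\varphi_j$, for a small integer
$\varphi_j$. We specify the numbers $\varphi_j$ by their values $\rho_{r,c}$
near the batch boundaries and their totals $w_{r,c}$ over blocks of $b_r$ jobs.

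\paragraph{Boundary values.} For $1\leq r<R$ and $1\leq c\leq m$, define
$$\tau_{r,c}=\begin{cases}
\bar y_{r,c}+\dfrac{c}{4m} & \mbox{in a fixed row},\\[2mm]
c+\dfrac12 & \mbox{in a choice row},
\end{cases}
\qquad\qquad
\sigma_{r,c}=4m\,(m+2-\tau_{r,c}).$$
The entries of a canonical table are integers nearest to the numbers
$\tau_{r,c}$. The $\sigma_{r,c}$ are positive integers, are strictly decreasing
in $c$, and are at most $4m(m+2)\leq R^2$.

If $r=m+v$ is a choice row, let $\eta_{r,c}$ be the number of neighbours $u<v$
of $v$ with $a'_u>c$. In a fixed row let $\eta_{r,c}=0$. For $1\leq r<R$ put
$\gamma_r=\lfloor U\Delta_r/(2b_r)\rfloor$ and
$$\rho_{r,c}=\gamma_r\,(2\sigma_{r,c+1}+1)+\eta_{r,c}\quad(0\leq c<m),
\qquad\rho_{r,m}=0 .$$
Since $\gamma_r\leq4R^6$, we have $0\leq\rho_{r,c}\leq16R^8$. The boundary
values will contribute to $f$ through the function
$$Q(y)=\sum_{r=1}^{R-1}\sum_{c=1}^{m-1}
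\rho_{r,c}\,\xi_{r,c}\,(y_{r,c}-y_{r,c+1}).$$
This sum has fewer than $R^2$ terms, each at most $16R^{10}$ in absolute value.
Hence $|Q(y)|\leq16R^{12}$ for every table. The next lemma shows how $Q$
encodes the graph.

\begin{lemma}\label{lem:Q}
There are integers $\beta_1,\ldots,\beta_k$, computable in polynomial time and
satisfying $|\beta_v|\leq32R^{12}$, such that for all $z\in\{0,1\}^k$,
$$Q(y^z)=Q(y^0)+\sum_v\beta_vz_v+\sum_{\{u,v\}\in E}z_uz_v .$$
\end{lemma}

\begin{proof}
All entries of $y^z$, and hence all $\xi_{r,c}$, are affine functions of $z$.
In a fixed row the entries are constant, so that row contributes an affine
function to $Q$.

Consider the choice row $r=m+v$, and omit the index $r$. Here $\xi_c$ is $0$
for $c<a_v$, is $z_v$ for $a_v\leq c<a'_v$, and is $1$ for $c\geq a'_v$. Up to
an affine function, the row contributes
\begin{equation}\label{eq:row}
z_v\sum_{c=a_v}^{a'_v-1}\rho_c(y_c-y_{c+1})
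=z_v\Bigl(\rho_{a_v}y_{a_v}-\rho_{a'_v-1}y_{a'_v}
-\sum_{a_v<c<a'_v}(\rho_{c-1}-\rho_c)\,y_c\Bigr).
\end{equation}
The entries $y_{a_v}$ and $y_{a'_v}$ depend only on $z_v$. As $z_v^2=z_v$, they
give only a multiple of $z_v$.

In a choice row $\sigma_c-\sigma_{c+1}=4m$. So for $a_v<c<a'_v$ the difference
$\rho_{c-1}-\rho_c$ equals $8m\gamma_r+1$ if $c=a'_u$ for a neighbour $u$ of
$v$, and equals $8m\gamma_r$ otherwise. For each $u<v$ we have
$y_{a_u}=a_u+z_u$ and $y_{a'_u}=a'_u+1-z_u$. The multiples of $8m\gamma_rz_u$
from these two columns cancel, leaving
$$-\sum_{a_v<c<a'_v}(\rho_{c-1}-\rho_c)\,y_c
=\const+\sum_{u<v,\ \{u,v\}\in E}z_u .$$
Substituting this in~(\ref{eq:row}) and summing over $v$ gives the stated form.
The coefficient $\beta_v$ is $Q(y^z)-Q(y^0)$ for the $v$th unit vector $z$. It
can therefore be computed directly, and the bound on $|Q|$ gives the bound on
$|\beta_v|$.
\end{proof}

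\paragraph{Block totals.} Define the linear function
$$\Lambda(y)=-R^{16}\sum_v\bigl(x_{m+v,a_v}+x_{m+v,a'_v}\bigr)
-\sum_v(\beta_v+1)\,x_{m+v,a_v}.$$
Substituting $x_{r,c}=y_{r,c}-y_{r-1,c}$, write it as
$\Lambda(y)=\sum_{r=1}^{R-1}\sum_c\lambda_{r,c}\,y_{r,c}$. Each column has just
one owner, so
$$|\lambda_{r,c}|\leq R^{16}+32R^{12}+1\leq U/4 .$$
For $1\leq r<R$ and $1\leq c\leq m$ put
$$w_{r,c}=U\Delta_r\sigma_{r,c}+\lambda_{r,c}.$$
We must check that a sorted list of jobs can have these totals and boundary
values. Cut the first $mb_r$ jobs of class $r$ into $m$ consecutive
\emph{blocks} of $b_r$ jobs each.

\begin{lemma}\label{lem:realize}
For each $r<R$, one can give the jobs of class $r$ non-increasing integer
values $\varphi_j\in[0,16R^8]$ with the following properties.
\begin{enumerate}\itemsep0ex
\item The values in block $c$ sum to $w_{r,c}$.
\item The first $m$ values in block $c$ are equal to $\rho_{r,c-1}$.
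\item All values after block $m$ are $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Omit the index $r$, and put $\sigma_{m+1}=0$. We claim that for
$1\leq c\leq m$,
\begin{equation}\label{eq:sandwich}
b\rho_c+m\rho_{c-1}\ \leq\ w_c\ \leq\ b\rho_{c-1}.
\end{equation}
For the upper bound,
$$b\rho_{c-1}\geq\Bigl(\frac{U\Delta}2-b\Bigr)(2\sigma_c+1)
\geq U\Delta\sigma_c+\frac U2-6R^{15}\geq U\Delta\sigma_c+\frac U4\geq w_c .$$
For the lower bound, $\sigma_{c+1}\leq\sigma_c-1$ gives
$$b\rho_c+m\rho_{c-1}\leq U\Delta\Bigl(\sigma_{c+1}+\frac12\Bigr)+bk+16R^9
\leq U\Delta\sigma_c-\frac U2+2R^{14}+16R^9
\leq U\Delta\sigma_c-\frac U4\leq w_c .$$

Give the first $m$ jobs of block $c$ the value $\rho_{c-1}$. Share
$w_c-m\rho_{c-1}$ among the other $b-m$ jobs as evenly as possible, with the
larger values first. By~(\ref{eq:sandwich}), the average of these shares lies
between the integers $\rho_c$ and $\rho_{c-1}$, and hence so does every share.
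Give the value $0=\rho_m$ to the jobs after block $m$. The resulting sequence
is non-increasing.
\end{proof}

For the jobs of class $R$ let $\varphi_j=0$. The excess of job $j$ in class $r$
is
$$\pi_j=Hq_r+\varphi_j .$$
Since $\varphi_j<H$ and $\Delta_r\geq1$, the whole sequence
$\pi_1,\ldots,\pi_n$ is non-increasing, as Section~\ref{sec:near} requires.

\subsection{Comparison of Table Costs}\label{sec:compare}

Write $f=HF_1+F_2$, where
$$F_1(y)=\sum_r q_r\sum_{j\ {\rm in\ class}\ r}T_j(y),\qquad
F_2(y)=\sum_j\varphi_j\,T_j(y).$$
For a table $y$, let $d_r=\sum_cy_{r,c}-Y_r$, and let $d_r^+$ and $d_r^-$ be
its positive and negative parts. We have $d_0=d_R=0$ and
$|d_r|\leq me\leq R^2$.

\begin{lemma}\label{lem:F1}
For every table,
\begin{align*}
F_1(y)=\const
&+h\sum_{r=1}^{R-1}\Bigl(\bigl((2r-1)q_r-(2r+1)q_{r+1}\bigr)d_r^++2q_rd_r^-\Bigr)\\
&+\sum_{r=1}^{R-1}\Delta_r\Bigl(\sum_c\frac{y_{r,c}^2+y_{r,c}}2
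+d_r^-y_{r+1,1}-d_r^+y_{r,m}\Bigr).
\end{align*}
\end{lemma}

\begin{proof}
Every batch has at least $h>2R^2$ jobs. So the only jobs outside the row of
their class are, for each $r$, the $d_r^+$ jobs of class $r+1$ in $B_{r,m}$ and
the $d_r^-$ jobs of class $r$ in $B_{r+1,1}$. Hence
\begin{equation}\label{eq:F1}
F_1(y)=\sum_{r=1}^Rq_r\sum_ct_{r,c}(b_r+x_{r,c})
+\sum_{r=1}^{R-1}\Delta_r\bigl(d_r^-t_{r+1,1}-d_r^+t_{r,m}\bigr).
\end{equation}
Because $x_{r,c}\in\{0,1\}$, we have
$y_{r,c}x_{r,c}=\frac12(y_{r,c}^2+y_{r,c})-\frac12(y_{r-1,c}^2+y_{r-1,c})$.
Therefore
$$t_{r,c}(b_r+x_{r,c})=hr^2b_r+h(r^2+2r-1)y_{r,c}-hr^2y_{r-1,c}
+\frac{y_{r,c}^2+y_{r,c}}2-\frac{y_{r-1,c}^2+y_{r-1,c}}2 .$$
Rows $0$ and $R$ are the same in all tables. So the first sum in~(\ref{eq:F1})
equals
$$\const+h\sum_{r=1}^{R-1}\kappa_rd_r
+\sum_{r=1}^{R-1}\Delta_r\sum_c\frac{y_{r,c}^2+y_{r,c}}2,
\qquad\kappa_r=(r^2+2r-1)q_r-(r+1)^2q_{r+1}.$$
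In the second sum, substitute $t_{r,m}=hr^2+y_{r,m}$ and
$t_{r+1,1}=h(r+1)^2+y_{r+1,1}$. The total coefficient of $hd_r^+$ is then
$\kappa_r-r^2\Delta_r=(2r-1)q_r-(2r+1)q_{r+1}$, and that of $hd_r^-$ is
$(r+1)^2\Delta_r-\kappa_r=2q_r$.
\end{proof}

\begin{lemma}\label{lem:balanced}
Every table that minimizes $f$ is balanced.
\end{lemma}

\begin{proof}
Let $y$ be a table that is not balanced, and let $y'$ be a balanced one. In
Lemma~\ref{lem:F1}, the coefficients of $hd_r^+$ and $hd_r^-$ are at least $1$,
by~(\ref{eq:q}). The last sum in that lemma has absolute value at most
$R^2\cdot2mR^2\leq R^5$. So
$$F_1(y)-F_1(y')\geq h-2R^5 .$$

If job $j$ is in the same row in $y$ and $y'$, then $|T_j(y)-T_j(y')|\leq R$.
At most $\sum_r|d_r|\leq R^3$ jobs are in different rows. Those rows are
adjacent, so the difference for such a job is at most $b_R+R\leq3R^{13}$. It
follows that
$$|F_2(y)-F_2(y')|\leq16R^8\,(nR+3R^{16})\leq64R^{24}\leq HR^8 .$$
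Thus $f(y)-f(y')\geq H(R^{12}-2R^5-R^8)>0$.
\end{proof}

On balanced tables, $f$ takes a simple form. Put
$$D(y)=\frac H2\sum_{r=1}^{R-1}\Delta_r\sum_c(y_{r,c}-\tau_{r,c})^2 .$$

\begin{lemma}\label{lem:form}
For balanced tables, $f(y)=\const+D(y)+\Lambda(y)+Q(y)$.
\end{lemma}

\begin{proof}
Fix $r<R$. The batches $B_{r,1},\ldots,B_{r,c}$ contain the first
$cb_r+\xi_{r,c}$ jobs of class $r$, and $0\leq\xi_{r,c}\leq m$. By
Lemma~\ref{lem:realize}, the values $\varphi_j$ of these jobs sum to
$w_{r,1}+\cdots+w_{r,c}+\rho_{r,c}\xi_{r,c}$. So row $r$ contributes
$$\sum_c(hr^2+y_{r,c})\bigl(w_{r,c}+\rho_{r,c}\xi_{r,c}-\rho_{r,c-1}\xi_{r,c-1}\bigr)$$
to $F_2$. Since $\xi_{r,0}=\rho_{r,m}=0$, summation by parts gives
$$F_2(y)=\const+\sum_{r=1}^{R-1}\sum_cw_{r,c}\,y_{r,c}+Q(y).$$
Now $w_{r,c}=H\Delta_r(m+2-\tau_{r,c})+\lambda_{r,c}$. Using Lemma~\ref{lem:F1}
with all $d_r=0$, we obtain
$$f(y)=\const+H\sum_{r=1}^{R-1}\Delta_r\sum_c
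\Bigl(\frac{y_{r,c}^2}2-\tau_{r,c}\,y_{r,c}+\Bigl(m+\frac52\Bigr)y_{r,c}\Bigr)
+\Lambda(y)+Q(y).$$
The terms $(m+\frac52)y_{r,c}$ have a constant sum in each row. Completing the
square finishes the proof.
\end{proof}

\begin{lemma}\label{lem:min}
The minimum of $f$ over all tables is $f(y^0)-\alpha(G)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:balanced} we may restrict attention to balanced tables. In
such a table, each choice row has exactly one $c$ with $x_{r,c}=1$. By
Lemma~\ref{lem:form}, $f=\const+M_1+M_2$, where
$$M_1(y)=D(y)-R^{16}\sum_v\bigl(x_{m+v,a_v}+x_{m+v,a'_v}\bigr),\qquad
M_2(y)=Q(y)-\sum_v(\beta_v+1)x_{m+v,a_v}.$$

A canonical table minimizes every term of $D$. It also maximizes every term
$x_{m+v,a_v}+x_{m+v,a'_v}$, since this is at most $1$. So all canonical tables
have the same value of $M_1$.

Let $y$ be balanced but not canonical. If $y$ differs from $\bar y$ in a fixed
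row, then $0<\tau_{r,c}-\bar y_{r,c}\leq\frac14$ shows that some term of $D$
exceeds its minimum by at least $H/4\geq R^{16}$. Otherwise
$x_{m+v,a_v}+x_{m+v,a'_v}=0$ for some $v$. In both cases $M_1(y)$ exceeds the
canonical value by at least $R^{16}$. On the other hand, every table satisfies
$$|M_2|\leq16R^{12}+33kR^{12}\leq9R^{13},$$
and $18R^{13}<R^{16}$. Hence every minimizer of $f$ is canonical.

For canonical tables, Lemma~\ref{lem:Q} gives
$$f(y^z)=f(y^0)+\sum_{\{u,v\}\in E}z_uz_v-\sum_vz_v .$$
This equals $f(y^0)-\alpha(G)$ when $z$ indicates a maximum independent set. It
is never smaller, because a set of $i$ vertices spanning $j$ edges contains an
independent set of size at least $i-j$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:hard}
The decision version of $P\,|\,\mbox{\rm s-batch}\,|\sum C_j$ is strongly
NP-complete, even for instances with $p_1/p_n\leq1+1/n^2$.
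\end{theorem}

\begin{proof}
A schedule is a certificate, so the problem is in NP. Given $G$, construct the
excesses above and the instance of Lemma~\ref{lem:reduce}. We have
$n\leq R^{15}$ and $\pi_1\leq H(R^2+1)$. So the number of jobs, all lengths and
the setup time are bounded by a polynomial in $k$, and the construction takes
polynomial time. Also $p_1/p_n\leq1+\pi_1/Z\leq1+1/n^2$. By
Lemmas~\ref{lem:reduce} and~\ref{lem:min},
$$\OPT=ZC_0+f(y^0)-\alpha(G).$$
Here $ZC_0+f(y^0)$ is the cost of an explicit schedule. Thus $G$ has an
independent set of size $\ell$ if and only if $\OPT\leq ZC_0+f(y^0)-\ell$. The
theorem follows, since {\sc Independent Set} is NP-complete~\cite{gj}.
\end{proof}

\begin{corollary}\label{cor:hard}
The problem has no fully polynomial-time approximation scheme unless
$\mathrm{P}=\mathrm{NP}$. Under the Exponential Time Hypothesis, it cannot be
solved in time $2^{o(m)}$ times a polynomial in the input size.
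\end{corollary}

\begin{proof}
In our instances $\OPT$ is an integer bounded by a polynomial in $k$, so a
fully polynomial scheme would compute it exactly in polynomial time. For the
second statement, note that $m=2k$. Under the hypothesis, {\sc Independent Set}
on $k$ vertices cannot be solved in time $2^{o(k)}$~\cite{ipz}.
\end{proof}

\section{Approximating Optima with Dynamic Programming}\label{sec:dp}

We now return to arbitrary instances and give an approximation scheme. We may
assume $m\leq n$. Fix a rational $\eps\in(0,1/4]$, and put
$$\theta=\frac{1+\eps}{1-2\eps}\leq1+6\eps,\qquad
\Gamma=\{\lfloor(1+\eps)^i\rfloor: i\geq0\}\cap[1,3n].$$
By Lemma~\ref{lem:order}, it is enough to choose the multipliers, and we shall
round them to values in $\Gamma$. The size of a batch is the difference of two
consecutive multipliers on its machine. We underestimate this difference
slightly, so that the algorithm can forget multipliers that are much smaller
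than the current one.

\begin{definition}
A \emph{plan} gives each machine a sequence of \emph{marks} $u_1<u_2<\cdots$
from $\Gamma$, possibly empty. With $u_0=0$, the \emph{credit} of $u_i$ is
$$u_i-\max\{u_{i-1},\lfloor\eps u_i\rfloor\}.$$
Let $S(u)$ be the total credit, over all machines, of the marks that are at
most $u$. The plan is \emph{feasible} if its total credit is at least $n$. In
that case let $\mu_j$ be the least $u$ with $S(u)\geq j$. The \emph{value} of
the plan is $s$ times the sum of all its marks, plus $\sum_jp_j\mu_j$.
\end{definition}

\begin{lemma}\label{lem:plan}
A feasible plan yields, in polynomial time, a schedule whose cost is at most
the value of the plan.
\end{lemma}

\begin{proof}
Open a batch for each mark, with room for as many jobs as its credit. Fill
these batches in order of non-decreasing mark until the jobs run out, and
discard the empty ones. Each machine runs its batches in decreasing order of
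mark. Job $j$ lies in a batch with mark $\mu_j$. The credits of
$u_1,\ldots,u_i$ sum to at most $u_i$, so the multiplier of each batch is at
most its mark. Now apply~(\ref{eq:cost}).
\end{proof}

\begin{lemma}\label{lem:round}
There is a feasible plan of value at most $\theta\cdot\OPT$.
\end{lemma}

\begin{proof}
For an integer $1\leq t\leq n$, let $g(t)$ be the least element of $\Gamma$
that is at least $\lfloor t/(1-2\eps)\rfloor$. The function $g$ is
non-decreasing and satisfies $g(t)\leq\theta t\leq3n$. Take an optimal schedule
that is filled as in Lemma~\ref{lem:order}. The marks of a machine will be the
distinct values $g(t(B))$ of its batches.

On one machine, the credits of $u_1,\ldots,u_i$ sum to
$$u_i-\sum_{l\leq i}\max\{0,\lfloor\eps u_l\rfloor-u_{l-1}\}.$$
The $l$th term of the subtracted sum is at most $\eps u_l$, and it is nonzero
only if $u_{l-1}<\eps u_l$. So the marks that give nonzero terms, taken in
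decreasing order, shrink by a factor of at least $1/\eps$ at each step. The
subtracted sum is therefore at most $\eps u_i/(1-\eps)\leq2\eps u_i$. If
$u_i=g(t)$, the credits sum to at least $(1-2\eps)g(t)>t-1$. Being an integer,
this sum is at least $t$.

Suppose that job $j$ lies in a batch with multiplier $t$. Let $t_c$ be the
largest multiplier on machine $c$ that is at most $t$, or $0$ if there is none.
The batches with multiplier at most $t$ contain $\sum_ct_c$ jobs, and these
include jobs $1,\ldots,j$. By the previous paragraph,
$S(g(t))\geq\sum_ct_c\geq j$. So the plan is feasible and $\mu_j\leq\theta t$.
The sum of the marks is at most $\theta$ times the sum of the multipliers.
Comparing with~(\ref{eq:cost}) gives the bound.
\end{proof}

\begin{theorem}\label{thm:ptas}
A schedule of cost at most $(1+6\eps)\OPT$ can be found with
$n^{O(\eps^{-1}\log(1/\eps))}$ arithmetic operations.
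\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:plan} and~\ref{lem:round}, it suffices to find a feasible
plan of least value. We go through $\Gamma$ in increasing order. After treating
$u\in\Gamma$, the \emph{state} consists of
\begin{enumerate}\itemsep0ex
\item the number $\min\{S(u),n\}$, and
\item for each $u'\in\Gamma\cap(\eps u,u]$, the number of machines whose
largest mark so far is $u'$.
\end{enumerate}
The interval $(\eps u,u]$ contains at most $L=O(\eps^{-1}\log(1/\eps))$
elements of $\Gamma$, so there are at most $(n+1)(m+1)^L$ states. Initially
there are no marks and no credit.

Let $u^+$ be the next element of $\Gamma$. A transition specifies how many
machines receive the mark $u^+$, both from each recorded group and from the
unrecorded machines. There are at most $(m+1)^{L+1}$ possibilities. An
unrecorded machine has no mark above $\eps u^+$, so its new mark has credit
$u^+-\lfloor\eps u^+\rfloor$. The credit for a recorded machine is determined
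by its group. Thus the transition determines the next state.

If the transition creates $\nu$ marks and raises the first component of the
state from $i$ to $i'$, its contribution to the value is
$$u^+\,(\nu s+p_{i+1}+\cdots+p_{i'}).$$
Feasible plans correspond, up to renaming machines, to sequences of transitions
that end with first component $n$. A shortest-path computation over the
$|\Gamma|$ stages finds one of least value.
\end{proof}

\section{Conclusions}

We have determined the complexity of minimizing total completion time on
identical machines with a common batch setup time. The problem is strongly
NP-hard when the number of machines is part of the input. It has a
polynomial-time approximation scheme, but no fully polynomial one unless
$\mathrm{P}=\mathrm{NP}$.

Both results rest on the separation used in~\cite{bggm}: first decide how many
jobs are served together, and then place the jobs in sorted order. The second
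step is always easy. With one batch per machine, the first step is easy too.
With many batches per machine it is hard, even though it can be carried out to
any fixed accuracy in polynomial time.

A gap remains in the dependence on $m$. Corollary~\ref{cor:hard} excludes a
factor $2^{o(m)}$, while the algorithm of~\cite{cckl} has a factor $n^{m+1}$.
We do not know whether the problem is fixed-parameter tractable in $m$.

\end{document}
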